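# Poincaré–Pontryagin duality for differential cohomology on arbitrary manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the character duality of Harvey, Lawson and Zweck to twisted generalized differential cohomology with finitely generated coefficient groups, on arbitrary manifolds with boundary. We determine the full Pontryagin duals as topological groups and prove reflexivity. The duality map on the compactly supported group always maps onto the continuous smooth characters. We compute its kernel, which vanishes exactly when the next cohomology group has no nonzero phantom classes. The kernel is nonzero for some open subsets of $S^3$, so the noncompact duality theorem is false as originally stated.

## 1. Introduction

Put $\mathbb T=\mathbb R/\mathbb Z$. We grade characters by the degree of their curvature, so $\widehat H^k$ is the group of degree $k-1$ in [HLZ]. On an oriented $n$-manifold, product and integration give a pairing
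$$\widehat H^k(M)\times\widehat H_c^{\,n+1-k}(M)\to\mathbb T .$$

### Previous results

* Harvey, Lawson and Zweck [HLZ, Theorem 6.2] proved that for closed $M$ each group is the smooth Pontryagin dual of the other. They also described the full dual by exact sequences. Harvey and Lawson [HL] treated compact manifolds with boundary.
* Theorem 8.7 of [HLZ] asserts both smooth dualities for every connected oriented manifold. Becker, Benini, Schenkel and Szabo [BBSS] gave an independent proof that $\widehat H^k$ is always the smooth dual of $\widehat H_c^{\,n+1-k}$. They proved the opposite duality for manifolds of finite type.
* Freed, Moore and Segal [FMS, Proposition B.6] proved duality for Pontryagin self-dual multiplicative theories on compact manifolds oriented for the theory. Bunke and Schick [BS, Theorem 4.15] proved nondegeneracy for the differential K-theory of compact K-oriented orbifolds. We do not treat orbifolds.
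* Yamashita [Ya], extending work with Yonekura, modelled differential Anderson duals as smooth characters on differential homology. Ferrari Ruffino and Clemente [FC] proved cap-product dualities between differential homology and differential cohomology extended by currents.

### What is new

1. We prove duality with no hypothesis of compactness, finite topological type or orientability on the manifold. The theory may be twisted, and need not be multiplicative or self-dual.
2. We identify the full continuous duals with their compact-open topologies. We also obtain a structure theorem and Pontryagin reflexivity.
3. We settle the direction of duality previously established only in finite type. Its cokernel is zero and its kernel is explicit.
4. If characters are not required to be continuous, as in [BBSS], we give a necessary and sufficient condition for duality in each degree.

For ordinary characters, item 3 is the exact sequence
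$$0\to N\otimes\mathbb T\to\widehat H_c^{\,n+1-k}(M)\to\widehat H^k(M)^\wedge_\infty\to0,
\qquad N=\bigcap_{f:H_k(M;\mathbb Z)\to\mathbb Z}\ker f. \tag{1}$$

The first isomorphism in Theorem 1(iii) below is the direction known in the settings of [HLZ], [BBSS] and [Ya]. The use of Anderson duality follows [FMS] and [Ya].

## 2. Definitions and main theorems

Let $M$ be a second countable smooth $n$-manifold. Write $\partial M=\partial_0\sqcup\partial_1$, where each part is a possibly empty union of components.

For a topological abelian group $\Gamma$, not necessarily Hausdorff, $\Gamma^\wedge$ is the group of continuous homomorphisms to $\mathbb T$, with the compact-open topology. For a countable set $J$, the product $\mathbb Z^J$ has the product topology and the direct sum $\mathbb T^{(J)}$ has the box topology.

### Forms and currents

A *flat graded bundle* is a graded real vector bundle $V$, of finite rank in each degree, with a flat superconnection. This is an operator $d$ of total degree one on $V$-valued forms that satisfies the Leibniz rule and $d^2=0$.

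The dual bundle is $W^j=(V^{-j-n})^*\otimes\mathrm{or}_M$. Its differential is determined by the Leibniz rule for the wedge pairing of $V$-valued and $W$-valued forms.

For open $U\subset M$, define two complexes graded by total degree.

* $A(U)=\Omega(U,\partial_0;V)$ consists of the forms whose pullback to $\partial_0$ is zero. It has the Fréchet $C^\infty$ topology.
* $B(U)=\Omega_c(U,\partial_1;W)$ consists of the compactly supported forms whose pullback to $\partial_1$ is zero. It has the usual LF topology.

We omit $U$ when $U=M$. Integration gives a nondegenerate pairing $\alpha\cdot\beta=\int\alpha\wedge\beta$ between $A^p$ and $B^{-p}$. By Stokes' theorem,
$$d\alpha\cdot\beta=(-1)^{|\alpha|+1}\,\alpha\cdot d\beta. \tag{2}$$
The complexes of currents are the strong duals
$$\widetilde A^p=(B^{-p})'\supset A^p,\qquad \widetilde B^p=(A^{-p})'\supset B^p,$$
with differentials defined by (2).

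### Coefficient systems

We identify a cochain complex with its Eilenberg–MacLane spectrum, so that $\pi_{-j}=H^j$. A sheaf of spectra on $M$ is *admissible for $\partial_i$* if it is locally constant off $\partial_i$ and has zero stalks on $\partial_i$.

A *coefficient system* on $(M,\partial_0)$ consists of:

* a sheaf $\mathcal E$, admissible for $\partial_0$, whose stalks have finitely generated homotopy groups;
* a flat graded bundle $V$;
* a map $\mathcal E\to\Omega(-,\partial_0;V)$ whose $H\mathbb R$-linear extension to $\mathcal E\wedge H\mathbb R$ is an equivalence.

This includes the Hopkins–Singer theory [HS] of every spectrum with finitely generated homotopy groups. Twists are encoded as in [BN].

In §4 we construct the *dual system* $(\mathcal F,W)$ on $(M,\partial_1)$. Its stalk at an interior point $m$ is $S^{T_mM}\wedge I_{\mathbb Z}\mathcal E_m$, where $I_{\mathbb Z}$ is Anderson duality. Put
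$$E^j(U)=\pi_{-j}\mathcal E(U),\qquad F_c^j(U)=\pi_{-j}\Gamma_c(U;\mathcal F).$$

Fix $k\in\mathbb Z$. Let $A^{<k}=A/A^{\ge k}$ and $B^{\le-k}=B/B^{\ge1-k}$. The differential cohomology groups are
$$X=\widehat E^k(M)=\pi_{-k}\operatorname{fib}\big(\mathcal E(M)\to A^{<k}\big),$$
$$Y=\widehat F_c^{\,1-k}(M)=\pi_{k-1}\operatorname{fib}\big(\Gamma_c(M;\mathcal F)\to B^{\le-k}\big).$$
They have the usual maps
$$A^{k-1}\xrightarrow{a}X\xrightarrow{R}A^k,\qquad B^{-k}\xrightarrow{a}Y\xrightarrow{R}B^{1-k},\qquad Ra=d.$$
For integral cohomology on an oriented manifold without boundary, $X=\widehat H^k(M)$ and $Y=\widehat H_c^{\,n+1-k}(M)$.

### Topologies

For compact $S\subset M$, let $X_S$ be the subgroup of classes that restrict to zero on some neighbourhood of $S$. A basis of neighbourhoods of zero in $X$ is given by the sets
$$a(O)+X_S,\qquad O\text{ a neighbourhood of }0\text{ in }A^{k-1},\quad S\text{ compact}.$$
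This is the topology of smooth convergence on compact sets. In $Y$, a basis is given by the sets $a(O)$, with $O$ a neighbourhood of zero in $B^{-k}$. For closed $M$ these are the usual topologies.

The *distributional groups* (compare [FC, §2]) are
$$\widetilde X=\frac{X\times\widetilde A^{k-1}}{\{(a\alpha,\,d\theta-\alpha)\}},\qquad
\widetilde Y=\frac{Y\times\widetilde B^{-k}}{\{(a\beta,\,d\theta-\beta)\}},$$
with the quotient topologies. Here $\alpha,\beta$ range over forms and $\theta$ over currents. We set $a\theta=[0,\theta]$ and $R[x,\theta]=Rx+d\theta$ in both groups.

A character $\chi$ of $X$ is *smooth* if $\chi(a\alpha)=\alpha\cdot\beta \bmod\mathbb Z$ for some fixed $\beta\in B^{1-k}$. The continuous smooth characters form the group $X^\wedge_\infty$. The group $Y^\wedge_\infty$ is defined in the same way, using $A^k$.

### Statements

Put
$$L=F_c^{-k}(M),\qquad G=F_c^{1-k}(M),\qquad N=\bigcap_{f:L\to\mathbb Z}\ker f .$$
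We will see that $L$ and $G$ are countable and that $L/N$ is free. Let $J$ be a basis of $L/N$. Let $K=\operatorname{Hom}(G,\mathbb T)$, a compact metrizable group.

**Theorem 1.** *For every $M$, every coefficient system and every $k$, there is a natural pairing $X\times Y\to\mathbb T$. It extends to $X\times\widetilde Y$ and $\widetilde X\times Y$, and has the following properties.*

*(i) It induces isomorphisms of topological groups*
$$X\cong\widetilde Y^\wedge,\qquad \widetilde X\cong Y^\wedge .$$

*(ii) It induces continuous open surjections $\widetilde Y\to X^\wedge$ and $Y\to\widetilde X^\wedge$. Both have kernel $N\otimes\mathbb T$, which is the closure of zero in $Y$ and in $\widetilde Y$.*

*(iii) It induces an isomorphism $X\cong Y^\wedge_\infty$ and an exact sequence of groups*
$$0\to N\otimes\mathbb T\to Y\to X^\wedge_\infty\to0 .$$
*The smooth characters are dense in $X^\wedge$ and in $Y^\wedge$.*

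*(iv) There are noncanonical isomorphisms of topological groups*
$$X\cong dA^{k-1}\times\mathbb Z^J\times K,\qquad
Y\cong dB^{-k}\times\mathbb T^{(J)}\times G\times(N\otimes\mathbb T),$$
*with $G$ discrete and $N\otimes\mathbb T$ indiscrete. The same holds for $\widetilde X,\widetilde Y$ with $\widetilde A,\widetilde B$ in place of $A,B$. The groups $X$, $\widetilde X$, and the quotients of $Y$, $\widetilde Y$ by the closure of zero, are Pontryagin reflexive.*

A cohomology class is *phantom* if it vanishes on every relatively compact open subset. Let $X^\sharp$ be the group of all smooth characters of $X$, continuous or not.

**Theorem 2.** *(a) The following are equivalent:*

1. *$Y\to X^\wedge_\infty$ is bijective;*
2. *$Y$ is Hausdorff;*
3. *$L/\operatorname{Tors}L$ is free;*
4. *$E^{k+1}(M)$ has no nonzero phantom class.*

*(b) The map $Y\to X^\sharp$ is surjective if and only if $E^k(M)$ is finitely generated. It is bijective if and only if $L/\operatorname{Tors}L$ is finitely generated and $G$ is the direct sum of a free group and a finite group.*

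## 3. Continuous splitting of the de Rham complexes

A *box* is an open subset of a chart that is a product of intervals. In a boundary chart the last interval may be $[0,c)$. The boundary face then lies in $\partial_0$ or in $\partial_1$.

We use the standard *Mayer–Vietoris induction* (compare [Br, V.9.5]). Suppose a property of open sets holds for boxes and the empty set, passes from $U,U',U\cap U'$ to $U\cup U'$, and passes to countable disjoint unions. Then it holds for all open sets.

To see this, suppose the property holds on a basis closed under intersection. It then holds for finite unions of basic sets. An exhaustion writes the whole space as a union of two open sets which, together with their intersection, are disjoint unions of such finite unions. Apply this first to boxes in an open subset of a chart, and then to open subsets of charts.

A complex of locally convex spaces has *type $\Pi$* if it is continuously homotopy equivalent to a complex with zero differential whose terms are countable products of lines. *Type $\Sigma$* is defined in the same way with countable locally convex direct sums of lines.

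**Lemma 3.** *For every open $U$, the complex $A(U)$ has type $\Pi$ and $B(U)$ has type $\Sigma$. Integration gives an isomorphism*
$$H^p(A(U))\cong\operatorname{Hom}_{\mathbb R}\big(H^{-p}(B(U)),\mathbb R\big). \tag{3}$$

*Proof.* First let $U$ be a box. Trivialize $V$, choose an origin in $U$, and pull back along $(u,s)\mapsto su$ to $U\times[0,1]$. The differential becomes
$$d_s+ds\wedge(\partial_s+C_s),$$
where $C_s$ is $\Omega(U)$-linear of total degree zero. Flatness gives $\partial_sd_s+[C_s,d_s]=0$.

Solve the parallel transport equation $\partial_sg_s=-C_sg_s$, $g_0=1$. In each total degree it is a linear ordinary differential equation on a bundle of finite rank. Then $g_s^{-1}d_sg_s$ is constant in $s$. So $g_1$ conjugates the given differential to the de Rham differential with coefficients in a constant complex of vector spaces.

The map $g_1$ and its inverse transpose are $\Omega(U)$-linear. They therefore preserve supports and boundary conditions. A constant complex is a sum of shifted lines and contractible two-term complexes, and only finitely many contribute to each total degree. So we may assume $V=\mathbb R$.

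The Poincaré homotopy operators, with and without compact supports [BT, §4], are continuous. Applied in the directions of the open intervals, they preserve the boundary conditions. They reduce the problem to a point or to $I=[0,c)$. On $I$, integration gives continuous homotopy equivalences
$$\Omega(I)\simeq\mathbb R,\qquad \Omega_c(I,\{0\})\simeq\mathbb R[-1],\qquad \Omega(I,\{0\})\simeq0,\qquad \Omega_c(I)\simeq0 .$$
All three assertions follow for boxes.

Disjoint unions give products for $A$ and locally convex sums for $B$. So the assertions pass to countable disjoint unions.

For $U\cup U'$, a partition of unity splits the two Mayer–Vietoris sequences continuously in each degree. They are therefore exact triangles in the homotopy category of complexes of locally convex spaces. Hence the complex for $U\cup U'$ is homotopy equivalent to a shifted cone of a map between complexes with zero differential of the required kind.

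A linear map between countable sums of lines is isomorphic to the direct sum of an identity map and a zero map. By transposition, so is a continuous linear map between countable products of lines. The cone therefore has the required type. The five lemma gives (3). ∎

By transposition, $\widetilde A$ has type $\Pi$ and $\widetilde B$ has type $\Sigma$. We record two consequences.

**Splitting.** Let $Q$ be any of the four complexes. There are continuous chain maps $i:H(Q)\to Q$ and $p:Q\to H(Q)$, and a continuous homotopy $h$, with
$$pi=1,\qquad 1-ip=dh+hd .$$
Then $dhd=d$, so $hd$ is a projection whose kernel is the space of closed elements. With $C^j=hd(Q^j)$ we obtain topological isomorphisms
$$Q^j=dQ^{j-1}\oplus iH^j(Q)\oplus C^j,\qquad d:C^j\xrightarrow{\ \cong\ }dQ^j. \tag{4}$$

**Regularity.** Give the right side of (3) the topology of pointwise convergence. Then (3) is a continuous bijection of Fréchet spaces, hence a homeomorphism. Consequently
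$$H(\widetilde A)=H(B)'=H(A),\qquad H(\widetilde B)=H(A)'=H(B).$$
So $A\subset\widetilde A$ and $B\subset\widetilde B$ are quasi-isomorphisms. This means that a form which is exact as a current is exact, and that a current whose differential is a form is a form plus an exact current. The definitions of $\widetilde X$ and $\widetilde Y$ now give:

**(Reg)** The maps $X\to\widetilde X$ and $Y\to\widetilde Y$ are injective. Their images consist of the classes with curvature in $A$ and in $B$, respectively.

## 4. The dual system and the pairing

We use the following standard facts about sheaves of spectra on manifolds; see [Lu, §5.5.5 and Appendix A], [Vo] and [BNV].

* Equivalences are detected on stalks. Locally constant sheaves are the same as local systems of spectra. A complex whose terms are sheaves of $C^\infty$-modules is a sheaf of spectra.
* $U\mapsto\Gamma_c(U;\mathcal F)$ is a cosheaf. For $Z$ closed in $U$, there is a cofibre sequence $\Gamma_c(U\setminus Z)\to\Gamma_c(U)\to\Gamma_c(Z)$.
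* For a constant sheaf with stalk $F$, the spectrum $\Gamma_c$ is $\Sigma^{-r}F$ on $\mathbb R^r$ and zero on a closed half-space.

For $D=\mathbb R$ or $\mathbb T$, let $I_D$ be the exact contravariant functor on spectra with $\pi_jI_DF=\operatorname{Hom}(\pi_{-j}F,D)$. Put $I_{\mathbb Z}=\operatorname{fib}(I_{\mathbb R}\to I_{\mathbb T})$. There is a natural exact sequence
$$0\to\operatorname{Ext}(\pi_{-j-1}F,\mathbb Z)\to\pi_jI_{\mathbb Z}F\to\operatorname{Hom}(\pi_{-j}F,\mathbb Z)\to0. \tag{5}$$
Anderson's biduality theorem says that $F\to I_{\mathbb Z}I_{\mathbb Z}F$ is an equivalence when every $\pi_jF$ is finitely generated [An].

### The dual system

Let $\mathcal F$ be admissible for $\partial_1$, and let $U$ be a box. Then $\Gamma_c(U;\mathcal F)$ is zero if $U$ meets $\partial_0$. Otherwise it is $\Sigma^{-n}\mathcal F_m$, for any interior point $m\in U$. Hence
$$\mathbb D\mathcal F(U)=I_{\mathbb Z}\Gamma_c(U;\mathcal F)$$
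defines a sheaf admissible for $\partial_0$.

Admissible sheaves are determined by local systems on the interior of $M$, since the interior is homotopy equivalent to $M\setminus\partial_i$. On these local systems $\mathbb D$ is the functor $\mathcal F_m\mapsto S^{T_mM}\wedge I_{\mathbb Z}\mathcal F_m$. By biduality, $\mathbb D$ is an anti-equivalence on admissible sheaves whose stalks have finitely generated homotopy groups, and $\mathbb D^2\simeq1$.

The same holds for the $H\mathbb R$-linear dual $\mathbb D_{\mathbb R}$, on admissible sheaves of $H\mathbb R$-modules whose stalks have finite-dimensional homotopy groups. By (5) on stalks and by (3),
$$(\mathbb D\mathcal F)\wedge H\mathbb R\simeq\mathbb D_{\mathbb R}(\mathcal F\wedge H\mathbb R),\qquad
\Omega(-,\partial_0;V)\simeq\mathbb D_{\mathbb R}\Omega(-,\partial_1;W).$$

Given $(\mathcal E,V)$, set $\mathcal F=\mathbb D\mathcal E$, so that $\mathcal E\simeq\mathbb D\mathcal F$. Since $\mathbb D_{\mathbb R}$ is an anti-equivalence, there is an essentially unique equivalence $\mathcal F\wedge H\mathbb R\to\Omega(-,\partial_1;W)$ whose dual is inverse to the given equivalence for $\mathcal E$. This defines the dual system.

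By construction there is a fibre sequence, natural in $U$,
$$\mathcal E(U)\to A(U)\to I_{\mathbb T}\Gamma_c(U;\mathcal F). \tag{6}$$
Its second map is the composite $A(U)\to I_{\mathbb T}B(U)\to I_{\mathbb T}\Gamma_c(U;\mathcal F)$. The first of these two maps is integration followed by reduction modulo $\mathbb Z$.

The map $F_c^j(U)\otimes\mathbb R\to H^j(B(U))$ is an isomorphism for boxes. By Mayer–Vietoris induction it is an isomorphism for all $U$.

Triangulate $M$ with $\partial M$ as a subcomplex. Every compact set lies in the open star $U$ of a finite subcomplex. Such a $U$ is relatively compact. It is a finite union of open simplices, and $\mathcal F$ is constant on each of them. Filtering by skeleta shows that every $F_c^j(U)$ is finitely generated. We call these open sets *small*. As $M$ is an increasing union of small sets, every $F_c^j(M)$ is countable.

### The pairing

Let $A^k_{\mathbb Z}$ be the group of closed forms whose class in $H^k(A)=\operatorname{Hom}(L,\mathbb R)$ lies in $\operatorname{Hom}(L,\mathbb Z)$. Define $\widetilde A^k_{\mathbb Z}$ in the same way.

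**Proposition 4.** *There is a biadditive pairing $\langle\ ,\ \rangle:X\times Y\to\mathbb T$, and the following hold.*

**(P1)** *We have $X/a(A^{k-1})=E^k(M)$, and the sequence*
$$L\to B^{-k}/dB^{-k-1}\xrightarrow{a}Y\xrightarrow{\mathrm{cl}}G\to0$$
*is exact. The class of $Ry$ in $H^{1-k}(B)=G\otimes\mathbb R$ is $\mathrm{cl}(y)\otimes1$.*

**(P2)** *$R(X)=A^k_{\mathbb Z}$.*

**(P3)** *Modulo $\mathbb Z$, we have $\langle x,a\beta\rangle=Rx\cdot\beta$ and $\langle a\alpha,y\rangle=(-1)^k\alpha\cdot Ry$.*

**(P4)** *The pairing identifies the kernel of $R:X\to A^k$ with $\operatorname{Hom}(G,\mathbb T)$.*

**(P5)** *These statements hold naturally on all open $U\subset M$. If $e:Y(U)\to Y$ is extension by zero, then $\langle x,ey\rangle=\langle x|_U,y\rangle$. Every element of $Y$ is extended from a small open set.*

*Proof.* Write $\Gamma=\Gamma_c(M;\mathcal F)$. Let $\mathcal X$ and $\mathcal Y$ be the fibres defining $X$ and $Y$. Equivalently,
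$$\mathcal X=\mathcal E(M)\times_AA^{\ge k},\qquad \mathcal Y=\Gamma\times_BB^{\ge1-k}.$$
These descriptions and the long exact sequences of the fibres give (P1).

By (6), $\mathcal X\simeq\operatorname{fib}(A^{\ge k}\to I_{\mathbb T}\Gamma)$. So there is an exact sequence
$$0\to\operatorname{Hom}(G,\mathbb T)\to X\xrightarrow{R}\{\omega\in A^k:d\omega=0\}\to\operatorname{Hom}(L,\mathbb T). \tag{7}$$
This gives (P2).

The complex $A^{\ge k}$ annihilates $B^{\ge1-k}$ for degree reasons. We therefore have a commutative diagram
$$\begin{array}{ccccc}
A^{\ge k}&\to&A&\to&I_{\mathbb T}\Gamma\\
\downarrow&&\downarrow&&\Vert\\
I_{\mathbb T}(B^{\le-k})&\to&I_{\mathbb T}B&\to&I_{\mathbb T}\Gamma .
\end{array}$$
Taking cofibres of the two horizontal composites gives a map $\mu:\Sigma\mathcal X\to I_{\mathbb T}\mathcal Y$. On $\pi_{1-k}$ it is a homomorphism $X\to\operatorname{Hom}(Y,\mathbb T)$. This is the pairing.

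Functoriality of cofibres gives commutative diagrams
$$\begin{array}{ccccc}
I_{\mathbb T}\Gamma&\to&\Sigma\mathcal X&\to&\Sigma A^{\ge k}\\
\Vert&&\downarrow{\scriptstyle\mu}&&\downarrow\\
I_{\mathbb T}\Gamma&\to&I_{\mathbb T}\mathcal Y&\to&\Sigma I_{\mathbb T}(B^{\le-k})
\end{array}
\qquad\quad
\begin{array}{ccc}
A^{<k}&\to&\Sigma\mathcal X\\
\downarrow&&\downarrow{\scriptstyle\mu}\\
I_{\mathbb T}(B^{\ge1-k})&\to&I_{\mathbb T}\mathcal Y .
\end{array}$$
Apply $\pi_{1-k}$. Up to signs depending only on $k$, the three upper arrows become the inclusion in (7), $R$ and $a$. The three lower arrows become the duals of $\mathrm{cl}$, $a$ and $R$.

The three squares thus give (P4) and, up to sign, the two formulas in (P3). Choose the sign of $\mu$ so that the first formula has sign $+$. Taking $x=a\alpha$ and $y=a\beta$ and using (2) shows that the second sign is $(-1)^k$.

The construction is natural in $U$. The groups $B^{-k}$ and $G$ are the colimits of the corresponding groups of small open sets. So (P1) gives the last assertion of (P5). ∎

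Extend the pairing by
$$\langle x,[y,\theta]\rangle=\langle x,y\rangle+Rx\cdot\theta,\qquad
\langle[x,\theta],y\rangle=\langle x,y\rangle+(-1)^k\theta\cdot Ry .$$
By (P3) and (2), these extensions are well defined and satisfy (P3).

The proofs of Theorems 1 and 2 use only the properties of the pairing listed in Proposition 4. They therefore apply to any pairing with those properties.

## 5. Topological groups

We use three classical results.

* **Smith [Sm].** For a real Montel space $C$, reduction modulo $\mathbb Z$ identifies the strong dual $C'$ with $C^\wedge$ as a topological group. The group $C$ is Pontryagin reflexive.
* **Kaplan [Ka].** For countable $J$, the groups $\mathbb Z^J$ and $\mathbb T^{(J)}$ are each other's Pontryagin duals.
* **Pontryagin and Stein [Fu, §§19, 99].** A countable torsion-free abelian group is free if all its subgroups of finite rank are free. Every countable abelian group is the direct sum of a free group and a group with no nonzero homomorphism to $\mathbb Z$. A countable abelian group $\Lambda$ with $\operatorname{Ext}(\Lambda,\mathbb Z)=0$ is free.

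The terms of $A$, $B$, $\widetilde A$ and $\widetilde B$ are Montel spaces, and so are their complemented subspaces. Stein's decomposition gives $L=\mathbb Z^{(J)}\oplus N$ with $\operatorname{Hom}(N,\mathbb Z)=0$.

The next lemma belongs to the circle of ideas in [BHM]. We include a proof.

**Lemma 5.** *Give $L\otimes\mathbb R$ its finest locally convex topology and $L\otimes\mathbb T$ the quotient topology. Then $L\otimes\mathbb T\cong\mathbb T^{(J)}\times(N\otimes\mathbb T)$, and the second factor is indiscrete.*

*Proof.* On a countable sum of lines, the finest locally convex topology is the box topology. It remains to show that the image of $N$ is dense in $N\otimes\mathbb R$.

Let $\overline N$ be its closure, and let $Z$ be the largest linear subspace contained in $\overline N$. The subgroup $\overline N/Z$ of $(N\otimes\mathbb R)/Z$ is closed and contains no line. It therefore meets each finite-dimensional subspace in a discrete subgroup, which is free.

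By Pontryagin's criterion, the image of $N$ in $(N\otimes\mathbb R)/Z$ is free. Since $\operatorname{Hom}(N,\mathbb Z)=0$, this image is zero. Hence $Z=N\otimes\mathbb R$. ∎

## 6. Proof of Theorem 1

Let $(P,Q)$ be either $(A,\widetilde B)$ or $(\widetilde A,B)$. In both cases $P^k$ is the strong dual of $Q^{-k}$. Write $X_A=X$, $X_{\widetilde A}=\widetilde X$, $Y_B=Y$ and $Y_{\widetilde B}=\widetilde Y$.

### Step 1. The group $Y_Q$ and its dual

The subgroup $a(B^{-k})\subset Y$ is open and divisible. So $\mathrm{cl}$ has a homomorphic section $t:G\to Y$.

Let $Q_{\mathbb Z}\subset Q^{-k}$ consist of the closed elements whose class in $L\otimes\mathbb R$ comes from $L$. Then $(\theta,g)\mapsto a\theta+tg$ induces a topological isomorphism
$$(Q^{-k}/Q_{\mathbb Z})\times G\cong Y_Q .$$
For $Q=B$ this follows from (P1) and the definition of the topology. For $Q=\widetilde B$ it then follows from two facts: the addition map $B^{-k}\times\widetilde B^{-k}\to\widetilde B^{-k}$ is continuous and open, and $\widetilde B_{\mathbb Z}=B_{\mathbb Z}+d\widetilde B^{-k-1}$.

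By (4), $Q^{-k}=dQ^{-k-1}\oplus(L\otimes\mathbb R)\oplus C$ with $C\cong dQ^{-k}$. The middle term has its finest locally convex topology, because $Q$ has type $\Sigma$. Lemma 5 gives
$$Y_Q\cong C\times\mathbb T^{(J)}\times G\times(N\otimes\mathbb T). \tag{8}$$
The first three factors are Hausdorff and reflexive, and the last is indiscrete. So the evaluation map $Y_Q\to Y_Q^{\wedge\wedge}$ is a continuous open surjection. Its kernel is $N\otimes\mathbb T$, the closure of zero.

Also $Y_Q^\wedge\cong C'\times\mathbb Z^J\times K$. In the dual decomposition
$$P^k=(dQ^{-k-1})'\oplus\operatorname{Hom}(L,\mathbb R)\oplus C',$$
the subgroup $P^k_{\mathbb Z}$ is $0\oplus\mathbb Z^J\oplus C'$. Hence
$$\Psi:Y_Q^\wedge\to P^k_{\mathbb Z}\times K,\qquad \chi\mapsto(\chi\circ a,\ \chi\circ t),$$
is a topological isomorphism. Here $\chi\circ a$ is identified with its real linear lift.

By (P3), each $x\in X_P$ defines a continuous character of $Y_Q$. Its image under $\Psi$ is
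$$\Phi_P(x)=\big(Rx,\ \langle x,t(\cdot)\rangle\big).$$
To prove (i), we show that $\Phi_P:X_P\to P^k_{\mathbb Z}\times K$ is a topological isomorphism.

### Step 2. $\Phi_A$ is a continuous bijection

It is bijective by (P2) and (P4). The map $R$ sends $a(O)+X_S$ to forms that agree near $S$ with an element of $dO$. So $R$ is continuous.

If $y$ is extended from a small set $U$, then $\langle\,\cdot\,,y\rangle$ vanishes on $X_{\overline U}$ by (P5). Its composite with $a$ is continuous by (P3). So it is continuous on $X$. Since $K$ has the topology of pointwise convergence, $\Phi_A$ is continuous.

### Step 3. $\Phi_A^{-1}$ is continuous

The group $A^k_{\mathbb Z}\times K$ is metrizable. So let $x_\nu$ be a sequence with $\Phi_A(x_\nu)\to0$, and fix $O$ and $S$. We must show that $x_\nu\in a(O)+X_S$ for large $\nu$.

Choose a small open set $U\supset S$. Choose $\rho\in C_c^\infty(U)$ equal to $1$ near $S$.

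The splitting of $A$ gives
$$Rx_\nu=d\alpha_\nu+i(m_\nu),\qquad \alpha_\nu=hRx_\nu\to0,\qquad m_\nu=pRx_\nu\to0\text{ in }\mathbb Z^J .$$
The function $m\mapsto\sup_U|i(m)|$ is a continuous seminorm on $\mathbb R^J$. It therefore vanishes whenever a certain finite set of coordinates of $m$ vanishes. The coordinates of $m_\nu$ are integers tending to zero. So $i(m_\nu)|_U=0$ for large $\nu$.

Put $x'_\nu=x_\nu-a\alpha_\nu$. Then $\Phi_A(x'_\nu)\to0$. Every $y\in Y$ has the form $a\beta+tg$, so $\langle x'_\nu,y\rangle\to0$ for every $y$.

For large $\nu$, the class $x'_\nu|_U$ has zero curvature. By (P4) and (P5), these restrictions form a sequence tending to zero in $\operatorname{Hom}(G_U,\mathbb T)$, where $G_U=F_c^{1-k}(U)$.

The group $G_U$ is finitely generated. So a tail of this sequence lifts to a sequence tending to zero in the finite-dimensional space
$$\operatorname{Hom}(G_U,\mathbb R)=H^{k-1}(A(U)).$$
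Choose closed representatives linearly. By (P3) and (P4), we obtain closed forms $\alpha'_\nu\to0$ in $A^{k-1}(U)$ with $x'_\nu|_U=a\alpha'_\nu$. Then
$$x_\nu-a(\alpha_\nu+\rho\alpha'_\nu)\in X_S,\qquad \alpha_\nu+\rho\alpha'_\nu\to0\text{ in }A^{k-1},$$
as required.

### Step 4. $\Phi_{\widetilde A}$ is a topological isomorphism

It is continuous by Step 2 and the formula for the extended pairing. An element of its kernel has zero curvature, so it lies in $X$ by (Reg). It is then zero by Step 2.

It remains to give a continuous right inverse. For $(\omega,\kappa)\in\widetilde A^k_{\mathbb Z}\times K$, put
$$\omega_0=i[\omega]\in A^k_{\mathbb Z},\qquad \theta=\tilde h(\omega-\omega_0).$$
Here $i$ belongs to the splitting of $A$, and $\tilde h$ to that of $\widetilde A$. Both $\omega_0$ and $\theta$ depend continuously on $\omega$. Since $\omega-\omega_0$ is exact, $d\theta=\omega-\omega_0$. The required right inverse is
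$$(\omega,\kappa)\longmapsto\Big[\Phi_A^{-1}\big(\omega_0,\ \kappa-(-1)^k\theta\cdot Rt(\cdot)\big),\ \theta\Big].$$

### Step 5. Conclusion

Steps 1–4 prove (i). Under $X_P\cong Y_Q^\wedge$, the map $Y_Q\to X_P^\wedge$ becomes evaluation into the bidual. So Step 1 gives (ii).

By (4), $P^k_{\mathbb Z}\cong dP^{k-1}\times\mathbb Z^J$. Together with $\Phi_P$, (8) and §5, this gives (iv).

By (P3), a distributional class defines a smooth character exactly when its curvature lies in $A$ or $B$, respectively. By (Reg), this means that the class lies in $X$ or $Y$. So (i) and (ii) restrict to the isomorphism and the exact sequence in (iii).

Finally, $A$ is dense in $\widetilde A$ and $B$ is dense in $\widetilde B$. This follows from Hahn–Banach, reflexivity, and nondegeneracy of integration. Hence $X$ is dense in $\widetilde X$ and $Y$ is dense in $\widetilde Y$. This gives the density assertion. ∎

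## 7. Proof of Theorem 2

**(a)** By Theorem 1, conditions 1 and 2 both say that $N\otimes\mathbb T=0$. Since $N$ is countable, this holds exactly when $N$ is a torsion group. As $L=\mathbb Z^{(J)}\oplus N$ and $\operatorname{Hom}(N,\mathbb Z)=0$, this is equivalent to condition 3.

For condition 4, use (5) in the form
$$0\to\operatorname{Ext}(F_c^{-k}(U),\mathbb Z)\to E^{k+1}(U)\to\operatorname{Hom}(F_c^{-k-1}(U),\mathbb Z)\to0 .$$
The groups $F_c^j(M)$ are the colimits of the groups $F_c^j(U)$ over small $U$. So a phantom class lies in $\operatorname{Ext}(L,\mathbb Z)$.

For small $U$, finite generation gives a natural isomorphism
$$\operatorname{Ext}(F_c^{-k}(U),\mathbb Z)\cong\operatorname{Hom}(\operatorname{Tors}F_c^{-k}(U),\mathbb T).$$
Taking torsion commutes with filtered colimits. The phantom classes therefore form the kernel of
$$\operatorname{Ext}(L,\mathbb Z)\to\operatorname{Ext}(\operatorname{Tors}L,\mathbb Z)=\operatorname{Hom}(\operatorname{Tors}L,\mathbb T).$$
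This kernel is $\operatorname{Ext}(L/\operatorname{Tors}L,\mathbb Z)$. By Stein's theorem it vanishes exactly when condition 3 holds.

**(b)** Let $K_a$ be the image of $\operatorname{Hom}(G,\mathbb R)$ in $K$. By (P3), $\Phi_A$ maps $a(A^{k-1})$ into $dA^{k-1}\times K_a$. It maps onto this group, because by (3) the closed forms give all of $0\times K_a$. Hence
$$E^k(M)\cong\mathbb Z^J\times K/K_a,\qquad K/K_a\cong\operatorname{Ext}(G,\mathbb Z). \tag{9}$$

Suppose $E^k(M)$ is finitely generated. The map $a:A^{k-1}\to X$ is a continuous homomorphism of Polish groups. Its image has countable index, so it is not meagre. A continuous homomorphism of Polish groups with nonmeagre image is open [BK, Theorem 1.2.6]. Thus every smooth character is continuous, and $Y\to X^\sharp$ is onto by Theorem 1.

Conversely, suppose $Y\to X^\sharp$ is onto. Every homomorphism $E^k(M)\to\mathbb T$ pulls back to a smooth character of $X$, with $\beta=0$. All these characters are then continuous.

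If $J$ were infinite, a nonzero character of $\mathbb Z^J/\mathbb Z^{(J)}$ would give a discontinuous one. So $J$ is finite. The compact group $K$ has only countably many continuous characters, whereas an infinite abstract abelian group has uncountably many characters. So $K/K_a$ is finite. By (9), $E^k(M)$ is finitely generated.

For the last assertion, consider the exact sequence
$$0\to\operatorname{Ext}(G/\operatorname{Tors}G,\mathbb Z)\to\operatorname{Ext}(G,\mathbb Z)\to\operatorname{Hom}(\operatorname{Tors}G,\mathbb T)\to0 .$$
The left group is divisible and the right group is compact. So the middle group is finitely generated exactly when the left one is zero and the right one is finite. By Stein's theorem, this says that $G$ is the sum of a free group and a finite group.

By (9), surjectivity is equivalent to this condition together with finiteness of $J$. By (a), injectivity is equivalent to $L/\operatorname{Tors}L\cong\mathbb Z^{(J)}$. Combining the two proves (b). ∎

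## 8. Ordinary characters and examples

**Corollary 6.** *Let $M$ be a connected oriented $n$-manifold without boundary, and let $1\le k\le n$. Use the character groups and product of [HLZ], with the topologies of §2.*

1. *The sequence (1) is exact. The duality map in it is bijective exactly when $H_k(M;\mathbb Z)/\mathrm{Tors}$ is free.*
2. *The group $\widehat H^k(M)$ is Polish and Pontryagin reflexive, and*
$$\widehat H^k(M)\cong d\Omega^{k-1}(M)\times\operatorname{Hom}(H_k(M;\mathbb Z),\mathbb Z)\times H^{k-1}(M;\mathbb T)$$
*as topological groups. The last two factors have the topology of pointwise convergence on homology classes.*
3. *The maps $\widehat H_c^{\,n+1-k}(M)\to\widehat H^k(M)^\sharp$ are bijective for all such $k$ exactly when $H_*(M;\mathbb Z)$ is finitely generated.*

*Proof.* Take $V=\mathbb R$, $L=H_k(M;\mathbb Z)$, $G=H_{k-1}(M;\mathbb Z)$ and $\langle x,y\rangle=(-1)^k(x*y)[M]$. We check the properties in Proposition 4 directly.

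Properties (P1) and (P2) are the exact sequences of [HLZ, §§1 and 8]. The two product formulas [HLZ, (3.3)] give (P3). When $Rx=0$, the second formula shows that $\langle x,y\rangle$ is, up to sign, the holonomy of $x$ on the homology class $\mathrm{cl}(y)$. This gives (P4). Property (P5) holds because the product is local and $y$ has a compactly supported representative.

The sequence used in §7(a) is here the usual universal coefficient sequence. So the proofs of Theorems 1 and 2 apply. ∎

**Example 7 (Theorem 8.7 of [HLZ] is false as stated).** Let $M$ be the complement of the dyadic solenoid in $S^3$. By Alexander duality, $M$ is connected and $H_1(M;\mathbb Z)=\mathbb Z[\tfrac12]$. By (1), the duality map on $\widehat H^3_c(M)$ has kernel $\mathbb R/\mathbb Z[\tfrac12]$.

The failure can be checked directly, with no choice of topology. Since $H^1(M;\mathbb Z)=0$, every element of $\widehat H^1(M)$ is represented by a smooth real function $f$. Choose a closed compactly supported 2-form $\beta$ whose class in $H^2_c(M;\mathbb R)=\mathbb R$ lies outside $\mathbb Z[\tfrac12]$.

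The compactly supported character of $\beta$ is nonzero, since otherwise $\beta$ would be homologous to a compactly supported integral cycle. But its product with $f$ evaluates to $\int_M f\,d\beta=0$ for every $f$.

**Example 8 (knots).** Let $M$ be the infinite cyclic cover of a knot complement in $S^3$. The group $H_1(M;\mathbb Z)$ is torsion-free of finite rank. It is finitely generated exactly when the Alexander polynomial is monic [Ra, Cr]. Thus $\widehat H^3_c(M)\to\widehat H^1(M)^\wedge_\infty$ is an isomorphism exactly when the Alexander polynomial is monic.

**Example 9 (surfaces).** The homology groups of an oriented manifold of dimension at most two are free. Both smooth dualities therefore hold on every oriented surface, including those of infinite type. In particular the dimension in Example 7 is minimal. If $H_1$ has infinite rank, continuity of characters cannot be omitted, by Theorem 2(b).

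**Example 10 (untwisted theories).** Let $\partial M=\emptyset$, and let $\mathcal E$ be constant with stalk $E$. Poincaré duality identifies $L$ and $G$ with the homology groups $(I_{\mathbb Z}E)_k(M)$ and $(I_{\mathbb Z}E)_{k-1}(M)$. Since $I_{\mathbb Z}KU\simeq KU$ [An], the pairing for differential K-theory in degree $k$ is nondegenerate exactly when $KU_k(M)/\mathrm{Tors}$ is free. Theorem 1 applies equally to differential cobordism and stable cohomotopy, whose spectra are not Anderson self-dual.
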